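# A short proof of the sub-Riemannian Ricci comparison theorem for conjugate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barilari and Rizzi proved that lower bounds on the Ricci curvatures of one level of the Young diagram of a sub-Riemannian geodesic force a conjugate point no later than in a linear-quadratic model. Their proof rests on comparison theory for matrix Riccati equations with singular initial data. We prove the full theorem by completing one square, using only existence and uniqueness for linear differential equations. The same computation gives their sectional comparison theorem, allows averaging over several levels at once, and treats the case of equality.

## 1. The theorem

We use the setting of [BR1]. Let $\gamma(t)$, $t\ge0$, be an ample, equiregular geodesic of an $n$-dimensional sub-Riemannian manifold. Its Young diagram $D$ has $n$ boxes $ai$, where $a$ labels a row of length $n_a$ and $1\le i\le n_a$. The boxes index the standard orthonormal basis $e_{ai}$ of $\mathbb R^n$.

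**Curvature.** The curvature along $\gamma$ is defined by writing the Jacobi equation in the canonical frame of Zelenko and Li ([ZL, Theorem 1]; see also [BR2]). In that frame the equation is
$$
\dot x=Ax+Bp,\qquad \dot p=-A^{\top}p-R(t)x,\qquad p,x\in\mathbb R^n. \tag{1}
$$
Here $(Ax)_{a1}=0$, $(Ax)_{ai}=x_{a(i-1)}$ for $i\geq2$, and $B$ is the orthogonal projection onto the span of the vectors $e_{a1}$. The smooth symmetric matrix $R(t)$ is the *curvature*.

The definition of the canonical frame includes the following normalization [ZL, Definition 1]. If $n_a=n_b$, then $R_{ai,bj}=0$ for $|i-j|\ge2$, and $R_{ai,b(i+1)}=-R_{bi,a(i+1)}$. For $a=b$ this says
$$
R_{ai,aj}=0\qquad (i\ne j). \tag{2}
$$

A *level* $\alpha$ is the set of all rows of a given length $\ell$. Its *size* $r$ is the number of these rows, and its *Ricci curvatures* are
$$
\operatorname{Ric}^{\alpha_i}(t)=\sum_{a\in\alpha}R_{ai,ai}(t),\qquad i=1,\dots,\ell .
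$$

**Conjugate times.** A time $T>0$ is *conjugate* if (1) has a nonzero solution $(p,x)$ with $x(0)=x(T)=0$. The infimum of the conjugate times is $t_c(\gamma)$, with $\inf\emptyset=+\infty$.

**The model.** For $\kappa=(\kappa_1,\dots,\kappa_\ell)\in\mathbb R^\ell$, the model $\mathrm{LQ}(\kappa)$ is system (1) for a single row of length $\ell$ and constant curvature $\operatorname{diag}(\kappa_1,\dots,\kappa_\ell)$. With unknowns $(q,y)$ and the convention $q_{\ell+1}=0$, it reads
$$
\dot y_1=q_1,\qquad \dot y_i=y_{i-1}\ \ (2\le i\le \ell),\qquad \dot q_i=-q_{i+1}-\kappa_iy_i\ \ (1\le i\le \ell). \tag{3}
$$
Its conjugate times and their infimum $t_c(\kappa)$ are defined in the same way.

The main result of [BR1] is the following "average comparison theorem".

**Theorem 1 (Barilari–Rizzi).** *Let $\alpha$ be a level of length $\ell$ and size $r$. If*
$$
\operatorname{Ric}^{\alpha_i}(t)\ge r\kappa_i,\qquad i=1,\dots,\ell, \tag{4}
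$$
*for all $t\ge0$, then $t_c(\gamma)\le t_c(\kappa)$.*

## 2. Earlier proofs and what is new

Li and Zelenko [LZ] proved a comparison theorem under sectional-type bounds, using the topology of the Lagrange Grassmannian. As noted in [BR1], it is not clear how to average that argument. The proof of Theorem 1 in [BR1] has these ingredients:

1. well-posedness and positivity for a matrix Riccati equation with the singular initial condition $V^{-1}\to0$;
2. identification of the first conjugate time with a blow-up time;
3. Riccati comparison theorems for regular and for singular initial data;
4. monotonicity of autonomous Riccati solutions, which gives the sign of the blow-up;
5. a splitting into diagonal blocks, following [LLZ], with a Schur complement argument for their initial conditions;
6. a matrix Cauchy–Schwarz inequality to average the blocks.

Rizzi and Silveira [RS] treat fat distributions by the same method, with more geometric proofs of some steps. The later comparison theory of [BR3] also rests on Riccati comparison. I know of no earlier proof of Theorem 1 that avoids it.

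**The new contribution is the proof in Section 3, which needs none of these six ingredients.** It has two ideas.

* We copy one solution of the model into each row of the level. Averaging then amounts to adding $r$ scalar identities.
* The model is autonomous, so we first translate this solution away from $t=0$. The singular initial condition then never appears, and neither does any blow-up.

The proof uses the definitions in Section 1 and nothing else from the literature. In particular, it quotes no index theorem or disconjugacy criterion.

The tools are classical. Identity (5) below is the completion of the square of Legendre, Jacobi and Picone (see [Co]). Summing over copies of one test function is Myers' device [My], and locating a zero between two zeros of a comparison solution is Sturm's. Related comparisons of vector systems with scalar equations appear in [EP, LW]. Index forms of approximating Riemannian metrics were used for Sasakian foliations in [BGKT].

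Section 4 gives four supplements, none of which is needed for Theorem 1. Two of them, Propositions 3 and 4, go beyond the statements of [BR1].

## 3. Proof of Theorem 1

Let $T$ be any conjugate time of the model, and let $s>0$. We show that

> *if (4) holds on $I=[s,s+T]$, then $I$ contains a conjugate time of $\gamma$.*

This gives $t_c(\gamma)\le s+T$, and the theorem follows by taking the infimum over $s$ and $T$. Suppose that $I$ contains no conjugate time of $\gamma$.

**Step 1: complete the square.** Let $(P,X)$ be the $n\times n$ matrix solution of (1) with $P(0)=\mathrm{Id}$ and $X(0)=0$. The conjugate times are the positive zeros of $\det X$, so $V=PX^{-1}$ is smooth on $I$. By (1),
$$
\tfrac{d}{dt}(X^{\top}P)=P^{\top}BP-X^{\top}RX,\qquad \dot V=-A^{\top}V-VA-R-VBV .
$$
The matrix $X^\top P$ vanishes at $0$ and has symmetric derivative, so it is symmetric. Hence so is $V=(X^{-1})^{\top}(X^\top P)X^{-1}$. Therefore every curve $x$ with $\dot x=Ax+u$ and $Bu=u$ satisfies
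$$
\begin{aligned}
\tfrac{d}{dt}\langle Vx,x\rangle&=-\langle Rx,x\rangle-|BVx|^2+2\langle BVx,u\rangle\\
&=|u|^2-\langle Rx,x\rangle-|u-BVx|^2 .
\end{aligned} \tag{5}
$$

**Step 2: insert the model solution.** Since (3) is autonomous, it has a nonzero solution $(q,y)$ with $y(s)=y(s+T)=0$. By (3),
$$
\tfrac{d}{dt}\langle q,y\rangle=q_1^2-\sum_i\kappa_iy_i^2 . \tag{6}
$$
For each row $a\in\alpha$, put $x^a=\sum_iy_ie_{ai}$ and $u^a=q_1e_{a1}$. Then $\dot x^a=Ax^a+u^a$ and $Bu^a=u^a$. So (5) and (2) give
$$
\tfrac{d}{dt}\langle Vx^a,x^a\rangle=q_1^2-\sum_iR_{ai,ai}\,y_i^2-|u^a-BVx^a|^2 . \tag{7}
$$
Subtract (7) from (6), sum over $a\in\alpha$, and integrate over $I$. Since $y$ vanishes at both ends of $I$,
$$
0=\int_I\Big(\sum_{i=1}^{\ell}\big(\operatorname{Ric}^{\alpha_i}-r\kappa_i\big)y_i^2+\sum_{a\in\alpha}|u^a-BVx^a|^2\Big)\,dt . \tag{8}
$$
By (4) every term is nonnegative, so $u^a=BVx^a$ on $I$. Thus $x^a$ solves the linear equation $\dot x^a=(A+BV)x^a$ with $x^a(s)=0$. It follows that $x^a=0$, that is, $y=0$ on $I$. Now (3) gives $q_1=0$ and $q_{i+1}=-\dot q_i$, so $q=0$ as well. This contradicts $(q,y)\neq0$. $\qquad\blacksquare$

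## 4. Supplements

Identity (5) holds for any system of the form (1), on any subinterval of $(0,\infty)$ that contains no conjugate time of that system.

### 4.1. Sectional comparison

This is the other comparison theorem of [BR1]; see also [LZ]. For a constant symmetric matrix $Q$, let $t_c(D;Q)$ be the infimum of the conjugate times of (1) with $R\equiv Q$.

**Proposition 2.** *If $R(t)\ge Q$ for all $t\ge 0$, then $t_c(\gamma)\le t_c(D;Q)$. If $R(t)\le Q$ for all $t\geq 0$, then $t_c(\gamma)\ge t_c(D;Q)$.*

*Proof.* In either case, call the larger curvature $R_1$ and the smaller $R_2$. One of them is constant, so $R_1(t)\ge R_2(t-s)$ whenever $t\ge s>0$. Let $T$ be a conjugate time for $R_2$. It suffices to show that every interval $I=[s,s+T]$ with $s>0$ contains a conjugate time for $R_1$.

Suppose it does not, and form $V$ from $R_1$. By translation, (1) with curvature $R_2(t-s)$ has a nonzero solution $(p,x)$ with $x(s)=x(s+T)=0$. It satisfies
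$$
\tfrac d{dt}\langle p,x\rangle=|Bp|^2-\langle R_2(t-s)x,x\rangle .
$$
Subtract (5), with $u=Bp$ and $R=R_1$, and integrate:
$$
0=\int_I\Big(\big\langle (R_1(t)-R_2(t-s))x,x\big\rangle+|Bp-BVx|^2\Big)\,dt .
$$
As before, $\dot x=(A+BV)x$, so $x=0$. Then (1) gives $p_{a1}=0$ and $p_{a(i+1)}=-\dot p_{ai}$. Hence $p=0$, a contradiction. $\blacksquare$

### 4.2. Rows of different lengths

The method of [BR1] adds diagonal blocks of $V$, so it can only average rows of equal length. Our proof has no such restriction.

**Proposition 3.** *Let $S$ be any nonempty set of rows, and let $\ell=\max_{a\in S}n_a$. If*
$$
\sum_{a\in S,\ n_a\ge i}R_{ai,ai}(t)\ \ge\ |S|\,\kappa_i\qquad (1\le i\le\ell,\ t\ge0),
$$
*then $t_c(\gamma)\le t_c(\kappa_1,\dots,\kappa_\ell)$.*

*Proof.* In Step 2, put $x^a=\sum_{i\le n_a}y_ie_{ai}$ and $u^a=q_1e_{a1}$ for $a\in S$. We still have $\dot x^a=Ax^a+u^a$, and (7) holds with the sum restricted to $i\le n_a$. Summing over $S$ gives (8) with $S$ in place of $\alpha$, where the coefficient of $y_i^2$ is now
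$$
\sum_{a\in S,\ n_a\ge i}R_{ai,ai}-|S|\kappa_i\ \ge 0 .
$$
Hence $x^a=0$ for all $a\in S$. A row of length $\ell$ gives $y=0$, and we conclude as before. $\blacksquare$

If $S$ is a union of levels, the hypothesis involves only sums of Ricci curvatures. If $S$ consists of all rows, it involves only the traces of $R$ over the columns of $D$.

### 4.3. Bounds on $[0,T]$ only, and the case of equality

Section 3 uses (4) slightly beyond time $T$, as the hypothesis of Theorem 1 allows. The next result shows that the bounds on $[0,T]$ suffice, and gives rigidity when equality holds.

**Proposition 4.** *Let $T$ be a conjugate time of $\mathrm{LQ}(\kappa)$, and assume (4) on $[0,T]$. If $\gamma$ has no conjugate time in $(0,T)$, then $T$ is a conjugate time of $\gamma$ of multiplicity $\dim\ker X(T)\ge r$. Moreover, $\operatorname{Ric}^{\alpha_i}\equiv r\kappa_i$ on $[0,T]$ for every $i$.*

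*Proof.* The matrix $V$ is smooth on $(0,T)$. Take a nonzero solution of (3) with $y(0)=y(T)=0$, and define $x^a,u^a$ as in Step 2. Put $\varphi=y_\ell$, so that $y_i=\varphi^{(\ell-i)}$ and $q_1=\varphi^{(\ell)}$. The function $\varphi$ is analytic. It is not identically zero, since $y=0$ forces $q=0$.

For $0<\varepsilon<T/2$, set
$$
\varphi_\varepsilon(t)=\varphi\Big(\frac{T(t-\varepsilon)}{T-2\varepsilon}\Big),\qquad x^a_\varepsilon=\sum_i\varphi_\varepsilon^{(\ell-i)}e_{ai},\qquad u^a_\varepsilon=\varphi_\varepsilon^{(\ell)}e_{a1}.
$$
Then $\dot x^a_\varepsilon=Ax^a_\varepsilon+u^a_\varepsilon$, and $x^a_\varepsilon$ vanishes at $\varepsilon$ and $T-\varepsilon$. By (5) and (2),
$$
\int_\varepsilon^{T-\varepsilon}\sum_{a\in\alpha}|u^a_\varepsilon-BVx^a_\varepsilon|^2\,dt
=\int_\varepsilon^{T-\varepsilon}\Big(r\big(\varphi_\varepsilon^{(\ell)}\big)^2-\sum_i\operatorname{Ric}^{\alpha_i}\big(\varphi_\varepsilon^{(\ell-i)}\big)^2\Big)dt .
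$$
As $\varepsilon\to0$, we have $\varphi_\varepsilon\to\varphi$ in $C^\ell[0,T]$. Fatou's lemma on the left and (6) on the right give
$$
\int_0^T\sum_{a\in\alpha}|u^a-BVx^a|^2\,dt\ \le\ -\int_0^T\sum_i\big(\operatorname{Ric}^{\alpha_i}-r\kappa_i\big)y_i^2\,dt .
$$
By (4), every term in both integrands vanishes.

In particular, $\dot x^a=(A+BV)x^a$ on $(0,T)$. Since $X$ is a fundamental matrix of this equation, $x^a=Xc^a$ for constant vectors $c^a$. These $r$ vectors are linearly independent, because the $x^a$ are nonzero and lie in different rows. By continuity, $X(T)c^a=x^a(T)=0$.

Finally, no $y_i$ vanishes identically. Otherwise $\varphi$ would be a nonzero polynomial of degree less than $\ell$ with a zero of order at least $\ell$ at $0$. So each $y_i$ has isolated zeros, and $\operatorname{Ric}^{\alpha_i}\equiv r\kappa_i$ by continuity. $\blacksquare$

### 4.4. Finiteness of the model conjugate time

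The Bonnet–Myers theorem of [BR1] uses, in addition to Theorem 1, the fact that $t_c(\kappa)<\infty$ when the polynomial
$$
\Pi(z)=z^{2\ell}-\sum_{j=1}^{\ell}(-1)^j\kappa_jz^{2(\ell-j)}
$$
has a simple purely imaginary root. There this is deduced from the Jordan block criterion of [ARS]. It also follows directly from (5).

For real $\omega$, put
$$
m(\omega)=(-1)^\ell\,\Pi(\mathrm i\omega)=\omega^{2\ell}-\sum_{j=1}^\ell\kappa_j\omega^{2(\ell-j)} .
$$
A simple purely imaginary root of $\Pi$ makes $m$ change sign, so the following statement suffices.

**Proposition 5.** *If $m(\omega)<0$ for some real $\omega$, then $t_c(\kappa)<\infty$.*

*Proof.* Suppose that the model has no conjugate time. Apply (5) to the model itself, with $x_j=\varphi^{(\ell-j)}$ for a real function $\varphi\in C_c^\infty(0,\infty)$. Integration gives
$$
J(\varphi):=\int_0^\infty\Big(|\varphi^{(\ell)}|^2-\sum_j\kappa_j|\varphi^{(\ell-j)}|^2\Big)dt\ \ge0 .
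$$
The same holds for complex $\varphi$, since $J(\varphi)=J(\operatorname{Re}\varphi)+J(\operatorname{Im}\varphi)$.

Fix a nonzero real $\chi\in C_c^\infty(1,2)$ and take $\varphi(t)=e^{\mathrm i\omega t}\chi(t/L)$. As $L\to\infty$, we have $\varphi^{(j)}=(\mathrm i\omega)^j\varphi+O(1/L)$ uniformly on $[L,2L]$, for $0\le j\le\ell$. Hence
$$
J(\varphi)=L\,m(\omega)\int_1^2\chi^2\,dt+O(1).
$$
This is negative for large $L$, a contradiction. $\blacksquare$
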